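\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{openproblem}{Open problem}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\lett}{\le_{\mathrm{tt}}}
\newcommand{\eqtt}{\equiv_{\mathrm{tt}}}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}

\title{Petri Net Reachability Graphs:\\ The First-Order Theory of a Single Net}
\author{Claude}
\date{Autonomous unpublished manuscript}

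\begin{document}
\maketitle

\begin{abstract}
Darondeau, Demri, Meyer and Morvan proved that first-order model checking of unlabelled Petri net reachability graphs is undecidable, and asked whether this holds for one fixed net. We show that it does, and we determine which degrees of unsolvability occur. The theories of reachability graphs have exactly the recursively enumerable truth-table degrees, and four unbounded places suffice for each degree. For the language whose only predicate is reachability, we give one net with three unbounded places and a semilinear reachability set whose $\Sigma_n$ theory is $\Sigma^0_n$-complete for every $n\ge1$. Here three is optimal, and the net settles four further open problems of the same authors.
\end{abstract}

\section{Introduction}

\paragraph{\em Logics on reachability graphs.}
Reachability is decidable for Petri nets~\cite{Mayr}, but equality of two reachability sets is not~\cite{Hack}, even with five unbounded places~\cite{Jancar}. Darondeau, Demri, Meyer and Morvan~\cite{DDMM} turned the latter fact into a statement about the bare graph $(\Reach(N),\to)$, which has no labels on edges and no predicates on markings. Their main theorem gives a two-variable sentence of $\FO(\to)$ whose truth in this graph is undecidable when the net $N$ is the input. They also proved undecidability for $\FO(\reach)$, where the reachability relation replaces the edge relation.

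\paragraph{\em Motivations.}
The reduction in~\cite{DDMM} puts the whole instance into the net. It is therefore compatible with every individual reachability graph having a decidable theory, although not uniformly. Whether some fixed graph has an undecidable theory is asked at the end of~\cite[Section~3.1]{DDMM}. A complete answer should also say how hard such a theory can be.

For $\FO(\reach)$, the same paper leaves open the forward fragment, the existential fragment, the structure on all markings, and nets with semilinear reachability sets (Open problems 2--5). The closest later work we know is by D'Osualdo, Meyer and Zetzsche~\cite{DMZ}. They classify the storage mechanisms for which first-order logic with reachability is decidable, and for vector addition systems with states their border lies between two and three counters. Their logic can refer to control states and single steps, whereas $\FO(\reach)$ sees only a preorder.

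\paragraph{\em Contributions.}
We prove the following.
\begin{itemize}
\item[$\star$] The first-order theory of a reachability graph is always truth-table equivalent to a recursively enumerable (r.e.) set. Conversely, every r.e.\ set is truth-table equivalent to the theory of a net with four unbounded places (Theorem~\ref{thm:main}).
\item[$\star$] In particular, one fixed graph has an undecidable theory, already with two variables or with a single universal quantifier. Other graphs have undecidable theories that are strictly easier than the halting problem (Corollary~\ref{cor:fixed}).
\item[$\star$] For one fixed net with three unbounded places and a semilinear reachability set, the $\Sigma_n$ fragment of $\FO(\reach)$ is $\Sigma^0_n$-complete for every $n\geq1$. This holds on reachable markings and on all markings (Theorem~\ref{thm:order}). Open problems 2--5 of~\cite{DDMM} thus all have the answer ``undecidable''.
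\end{itemize}
With two unbounded places, all these theories of reachable markings are decidable. We do not settle $\FO(\to)$ with exactly three.

Several ingredients are borrowed. Singling out the faithful run of a counter machine among cheating runs is Jan\v{c}ar's method~\cite{Jancar}. Our quadratic invariant is a variant of the quadratic pairs of Czerwi\'nski and Orlikowski~\cite{CO}. Tagging vertices by $1$-loops comes from~\cite{DDMM}, coding registers by prime powers from~\cite{Minsky}, and interpreting arithmetic by weak squaring from~\cite{DMZ}. The new work lies in controlling \emph{all} local patterns of a reachability graph, and in naming control states by an existential formula over the preorder alone.

\paragraph{\em Structure of the paper.}
Section~2 fixes notation and lists the results we use. Section~3 treats the edge relation and Section~4 the reachability relation.

\section{Preliminaries}

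\subsection{Petri nets}
For a Petri net $N$ with places $P$ and an initial marking, $\Reach(N)\subseteq\Nat^P$ is the set of reachable markings. We write $\to$ for the firing of one transition and $\reach$ for its reflexive and transitive closure. A place is \emph{unbounded} if it takes infinitely many values on $\Reach(N)$. A \emph{$1$-loop} is an edge from a marking to itself.

A $d$-dimensional \emph{vector addition system with states} ($d$-VASS) has finitely many states and finitely many transitions $(p,w,p')$ with effect $w\in\Zed^d$. Such a transition leads from $p(n)$ to $p'(n+w)$ when $n$ and $n+w$ lie in $\Nat^d$. We regard a VASS as a Petri net with one place per counter and one \emph{control place} per state. The control places together hold one token, so at most $d$ places are unbounded.

\begin{theorem}[\cite{Mayr,LS}]\label{thm:reach}
The relation $\reach$ is decidable, uniformly in the net. For $2$-VASS it is effectively definable in Presburger arithmetic.
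\end{theorem}

We also use that Presburger-definable subsets of $\Nat$ are effectively ultimately periodic~\cite{GS}.

\subsection{First-order languages and reductions}
$\FO(\to)$ and $\FO(\reach)$ are the first-order languages with the indicated predicate and without equality. We write $\Th(N)$ for the set of sentences of $\FO(\to,=)$ that hold in $(\Reach(N),\to)$. Our lower bounds will not use equality. A $\Sigma_n$ sentence is a prenex sentence with at most $n$ alternating quantifier blocks, the first being existential.

The \emph{$r$-ball} of a vertex is the subgraph induced by the vertices at undirected distance at most $r$ from it, with the centre distinguished. Balls are taken up to isomorphism.

\begin{theorem}[Effective Hanf normal form \cite{Hanf,BK}]\label{thm:hanf}
Given a sentence and a degree bound, one can compute a Boolean combination of sentences ``at least $k$ vertices have $r$-ball $\tau$'' that is equivalent to it on all finite or infinite graphs obeying the bound.
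\end{theorem}

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich \cite{Mat}]\label{thm:mrdp}
Every r.e.\ relation has an existential definition in $(\Nat,0,1,+,\times,=)$.
\end{theorem}

We write $X\lett Y$ if from each input one can compute a Boolean combination of queries to $Y$ that is true exactly when the input is in $X$. This relation is transitive. Its equivalence is written $\eqtt$, and the classes are the \emph{truth-table degrees}~\cite{Rogers}.

\section{Theories of Unlabelled Reachability Graphs}

This section proves the main result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every Petri net $N$, the theory $\Th(N)$ is truth-table equivalent to an r.e.\ set.
\item For every r.e.\ set $A$ there is a net $N_A$ with four unbounded places such that $\Th(N_A)\eqtt A$. Moreover, $A$ many-one reduces to the two-variable sentences of $\FO(\to)$ in $\Th(N_A)$, and also to those with prefix $\exists^*\forall$.
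\end{enumerate}
\end{theorem}

Part~(1) follows from locality. For part~(2) we build a graph that consists of a simple background together with one infinite path, which is the run of a deterministic machine. The background contains every configuration that a cheating simulation can reach, so cheating leaves no information in the graph. The machine writes the elements of $A$ along the path, and it is programmed so that all its other local behaviour is predictable.

\subsection{The upper bound}
The \emph{census} $\Cen(N)$ is the set of triples $(r,\tau,k)$ such that at least $k$ vertices of $(\Reach(N),\to)$ have $r$-ball $\tau$.

\begin{proposition}\label{prop:census}
The set $\Cen(N)$ is r.e.\ and $\Th(N)\eqtt\Cen(N)$, both uniformly in $N$.
\end{proposition}
\begin{proof}
Each transition gives a marking at most one successor and at most one predecessor. So the degree is bounded, and Theorem~\ref{thm:hanf} gives $\Th(N)\lett\Cen(N)$. Conversely, each triple is expressed by a sentence. By Theorem~\ref{thm:reach} we can list the reachable markings and compute their balls, which enumerates the census.
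\end{proof}

\subsection{A proof schema for fixed nets}
A \emph{rotary machine} $M$ has a finite set $Q$ of states, some of them \emph{marked}, an unmarked initial state $q_0$, and an initial value $g_0\ge3$. Each state $q$ carries numbers $\alpha_q\in\Nat$ and $\mu_q\in\Zed$, and two successor states $q^+,q^0$. Configurations $(q;e,u,v)$ evolve deterministically:
\begin{align*}
(q;e,u,v)&\vdash(q^+;\,e+\alpha_q,\,u-1,\,v+1-\alpha_q)&&\text{if $u>0$ (a \emph{move})},\\
(q;e,0,v)&\vdash(q^0;\,0,\,v+1-\mu_q,\,e+\mu_q)&&\text{(a \emph{rotation})}.
\end{align*}
We require that the \emph{run} $\gamma_0\vdash\gamma_1\vdash\cdots$ from $\gamma_0=(q_0;0,g_0,0)$ never has a negative entry. The \emph{level} $s=e+u+v$ is preserved by moves and raised by one by rotations. The $\gamma_t$ are therefore pairwise distinct.

\medskip\noindent\emph{Construction.}
The system $V$ has states $Q\cup\{f\}$, where $f$ is new, and acts on $(e,u,v,c)\in\Nat^4$. Its transitions are the following, for $q\in Q$.
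\begin{itemize}
\item[(V1)] From $q$ to $q^+$: add $(\alpha_q,\,-1,\,1-\alpha_q,\,2\alpha_q+2)$.
\item[(V2)] From $q$ to $q^0$: replace $(e,u,v,c)$ by $(u,\,v+1-\mu_q,\,e+\mu_q,\,c+2\mu_q-1)$.
\item[(V3)] From $f$ to $f$: add one of $\pm(1,-1,0,4)$, $\pm(1,0,-1,2)$, $(0,0,0,-1)$, $(0,0,0,0)$, or replace $(e,u,v,c)$ by $(u,v,e+1,c+1)$.
\item[(V4)] From $f$ to $q$: add $(0,0,0,-1)$.
\item[(V5)] From $q$ to $f$, if $q$ is marked: add $(0,0,0,0)$.
\end{itemize}
To see that this is a $4$-VASS, take counters $x_0,x_1,x_2,c$, store an index $i\in\Zed/3\Zed$ in the state, and read $(e,u,v)$ as $(x_{i-1},x_i,x_{i+1})$. The \emph{rotating} transitions, namely (V2) and the last one of (V3), then increment $i$ and add a constant vector that leaves $x_i$ unchanged. Let $K$ bound the absolute values of the entries of all effects. We start with $i=0$ at level $g_0$, so $i\equiv s-g_0$ always holds and $i$ can be omitted from the notation.

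The net $N_M$ consists of two disjoint copies of $V$, the \emph{main} and the \emph{spare} copy, and a new initial state with zero counters, the \emph{root}. Let $c_0=g_0^2-2g_0$. The root has transitions to $(f;0,g_0,0,c_0)$ in both copies, and to $(q_0;0,g_0,0,c_0)$ in the main copy only.

Define the \emph{potential} $F$ and the \emph{defect} $d$ by
\[
F=s^2+2e-2u,\qquad d=F-c .
\]
We have $F\ge s^2-2s>0$ for $s\geq g_0$. Under (V2) the potential changes by
\[
(s+1)^2+2u-2(v+1-\mu_q)-(s^2+2e-2u)=6u+2\mu_q-1 .
\]
The rotating transition of (V3) is the case $\mu_q=1$. Inspecting the other transitions, we obtain:
\begin{equation}\label{eq:defect}
\begin{minipage}{0.85\textwidth}
Rotating transitions add $6u$ to $d$. Transitions with effect $(0,0,0,-1)$ add $1$ to $d$. All other transitions preserve $d$.
\end{minipage}
\end{equation}

The \emph{background} $Z$ is the set of configurations of $V$ of level at least $g_0$ that have $d\ge1$, or have $d=0$ and state $f$. Let $h_t$ be $\gamma_t$ extended by $c=F$, and let $H=\{h_0,h_1,\dots\}$.

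\begin{lemma}\label{lem:reachset}
The reachable configurations are $Z$ in the spare copy and $Z\cup H$ in the main copy. The edges inside $H$ are exactly the edges $h_t\to h_{t+1}$.
\end{lemma}
\begin{proof}
The successors of the root have level $g_0$ and defect $0$, and neither quantity ever decreases. Consider a path that ends in a state of $Q$ with defect $0$. It cannot use (V4), so it never visits $f$ and starts with $h_0$. It uses (V2) only when $u=0$, and (V1) is enabled only when $u>0$. Hence it follows the run of $M$. Conversely, the run can be followed with $c=F>0$. The same reasoning describes the edges inside $H$.

It remains to reach all of $Z$. In state $f$ with defect $0$, the first four vectors of (V3) connect all triples of a given level. From a triple with $u=0$ we can rotate to the next level with defect $0$. Decrementing $c$ then gives all of $Z$ in state $f$, and (V4) gives the rest.
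\end{proof}

\begin{lemma}\label{lem:read}
From $k\ge1$ one can compute a sentence $\varphi_k\in\FO(\to)$ that holds in the graph of $N_M$ iff the run has a maximal segment of exactly $k$ consecutive configurations with marked states. It can be written with two variables, or with prefix $\exists^*\forall$.
\end{lemma}
\begin{proof}
The vertices with a $1$-loop are those in state $f$. Put
\[
\st{ex}(\vx)=\forall\vy\,\neg(\vy\to\vx\wedge\vy\to\vy),\qquad
\st{mk}(\vx)=\exists\vy\,(\vx\to\vy\wedge\vy\to\vy).
\]
By Lemma~\ref{lem:reachset} and (V4), $\st{ex}$ holds exactly on $H$ and at the root. By (V5), $\st{mk}(h_t)$ holds iff the state of $h_t$ is marked. Let $\varphi_k$ be
\[
\exists\vx_0\cdots\vx_{k+1}\ \bigwedge_{i=0}^{k}\vx_i\to\vx_{i+1}\ \wedge\bigwedge_{i=0}^{k+1}\st{ex}(\vx_i)\ \wedge\bigwedge_{i=1}^{k}\st{mk}(\vx_i)\ \wedge\neg\st{mk}(\vx_0)\wedge\neg\st{mk}(\vx_{k+1}).
\]
The root satisfies $\st{mk}$ and has no predecessor, so it cannot be any $\vx_i$. Thus $\varphi_k$ has the required meaning. Nesting the quantifiers along the path uses two variables. Merging the universal conjuncts under one quantifier gives the prefix $\exists^*\forall$.
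\end{proof}

\subsection{Counting balls}
We next bound the complexity of the census of $N_M$, beginning with the graph induced on $Z$.

\begin{lemma}\label{lem:background}
From $r$ one can compute a number $L$ and a finite set $\mathcal T$ of $r$-balls such that every vertex of $Z$ of level above $L$ has its ball in $\mathcal T$, and every ball in $\mathcal T$ occurs infinitely often in $Z$.
\end{lemma}
\begin{proof}
Let $G^c$ be the graph defined by (V1)--(V5) on all tuples $(q;e,u,v,c)$ with entries in $\Nat$, with no condition on $d$. Let $G^d$ be the graph they define on all tuples $(q;e,u,v,d)$ with entries in $\Nat$ such that $d\ge1$ or $q=f$, with no condition on $c$. Both graphs are Presburger-definable in their own coordinates, the second by~\eqref{eq:defect}. So is the set of vertices with a given $r$-ball.

Along an undirected path of length at most $r$ from level $s$, the counter $c$ changes by at most $Kr$ and the defect by at most $D(s)=r(6(s+r)+1)$. All $s$ above a computable bound satisfy
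\[
s>g_0+r\qquad\text{and}\qquad s^2-2s>D(s)+Kr+1 .
\]
Take a vertex of $Z$ at such a level. If $d>D(s)$, it has the same ball in $Z$ as in $G^c$, and the latter is unchanged when $c$ is replaced by $\min(c,Kr+1)$. If $d\le D(s)$, then $c>Kr$, and it has the same ball in $Z$ as in $G^d$. Conversely, at this level every vertex of $G^c$ with $c\le Kr+1$ lies in $Z$ and has $d>D(s)$, and every vertex of $G^d$ with $d\le D(s)$ lies in $Z$.

Hence $\tau$ occurs in $Z$ at level $s$ iff it occurs at that level in $G^c$ with $c\le Kr+1$ or in $G^d$ with $d\le D(s)$. This is a Presburger condition on $s$. Only finitely many $\tau$ are possible, since the degree is bounded. Let $\mathcal T$ contain those that occur at infinitely many levels, and let $L$ exceed the bound above and all levels at which the others occur.
\end{proof}

The \emph{$R$-truncation} of $(q;e,u,v)$ is $(q;\min(e,R),\min(u,R),\min(v,R))$. The \emph{profile} $\Pro(M)$ is the set of triples $(R,\theta,k)$ such that at least $k$ configurations of the run have $R$-truncation $\theta$.

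\begin{proposition}\label{prop:profile}
$\Cen(N_M)\lett\Pro(M)$.
\end{proposition}
\begin{proof}
Fix $(r,\tau,k)$. Take $L$ and $\mathcal T$ from Lemma~\ref{lem:background}, and enlarge $L$ so that $L\ge g_0+2r$ and $L^2-2L\geq 2Kr$. Put $W=2r(K+1)$, and compute $t_0\ge W$ such that $h_{t_0}$ has level above $L$.

\smallskip\noindent\emph{Claim.} One can compute $R$ such that, for all $t\ge t_0$, the $R$-truncation of $\gamma_{t-W}$ effectively determines the $2r$-ball of $h_t$, which of its vertices belong to $H$, and the difference $t'-t$ for each such vertex $h_{t'}$.

\smallskip
Call \emph{candidates} the tuples obtained from $h_t$ by at most $2r$ transitions of $V$ or inverses of transitions, ignoring nonnegativity. Name the counters so that $i=0$ at $h_t$, and let $x_0,x_1,x_2$ be their values there. A candidate is described by its VASS state and its offset from $h_t$. The finite list of descriptions, and the transitions between them, depend only on the state of $h_t$. It suffices to determine which candidates lie in $Z$ and which are some $h_{t'}$.

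Every candidate has $c\ge0$ and level at least $g_0$. Suppose its level differs from that of $h_t$ by $j$. By~\eqref{eq:defect} and induction on the sequence of transitions, its defect is
\[
\kappa+6(x_0+\dots+x_{j-1})\ \text{ if } j\ge0,\qquad
\kappa-6(x_{-1}+\dots+x_{j})\ \text{ if } j<0,
\]
with indices modulo $3$ and with $\kappa$ computable from the sequence. Indeed, a forward and a backward crossing between the same two levels involve the same counter, so they cancel up to a constant. All variable terms have the same sign. Hence, if $R'$ exceeds $2Kr$ and every $|\kappa|$, the three numbers $\min(x_i,R')$ determine which candidates lie in $Z$.

Suppose a candidate equals $h_{t'}$. Between times $t$ and $t'$ the run makes at most $2r$ rotations, and $c$ changes by at most $2Kr$. A rotation lowers $c$ by at most $K$, and a move raises it by at least $2$. So there are at most $2Kr$ moves, and $|t-t'|\le W$.

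Put $R=R'+2KW$. From the $R$-truncation of $\gamma_{t-W}$ we can replay $2W$ steps of the run, because every truncated entry stays at least $R'$. This gives the state of $h_t$, the numbers $\min(x_i,R')$, and the descriptions of all $h_{t'}$ with $|t-t'|\le W$. The claim follows.

\smallskip
If the $r$-ball of a vertex meets $H$, \emph{attach} the vertex to the least $t$ such that $h_t$ is in this ball. The ball then lies inside the $2r$-ball of $h_t$. Let $L'$ be the level of $h_{t_0}$ plus $r$. We count the vertices with ball $\tau$ in three groups.
\begin{enumerate}
\item \emph{Vertices attached to some $t\ge t_0$.} By the claim, their number is
\[
\sum_\theta w(\theta)\cdot\#\{t\ge t_0-W:\gamma_t\text{ has $R$-truncation }\theta\},
\]
a finite sum with computable weights $w(\theta)\in\Nat$, where $0\cdot\infty=0$. If the replay from $\theta$ produces a negative entry, then $\theta$ does not occur and we put $w(\theta)=0$.
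\item \emph{The root and the other vertices of level at most $L'$.} They form a computable finite set, since $c\le F$, and their balls are computable.
\item \emph{All remaining vertices.} Their balls avoid $H$ and the root, so they are balls of $Z$ and belong to $\mathcal T$. This group contains the whole spare copy above level $L'$. It therefore contributes infinitely many vertices if $\tau\in\mathcal T$, and none otherwise.
\end{enumerate}
The run before time $t_0-W$ is computable. So whether the total is at least $k$ is a computable Boolean combination of queries to $\Pro(M)$.
\end{proof}

\subsection{A machine with a prescribed profile}
Let $A$ be r.e. Replacing $A$ by $\{2n+2:n\in A\}\cup\{3,5,7,\dots\}$, we may assume that $A$ is infinite and that its elements are at least $2$.

Fix a deterministic register program that starts with zero registers $r_1,\dots,r_m$, runs forever, and enumerates $A$ without repetition~\cite{Minsky}. It uses increments, decrements (never applied to zero), zero tests and an instruction \textbf{print}. The latter outputs the value of $r_1$ and then increments $r_1$; the program can undo this side effect. Choose primes $3=p_1<\dots<p_m<p_0$. We code the registers by any number
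\[
g=p_0^{\,\ell}\,p_1^{r_1}\cdots p_m^{r_m}\quad\text{with }\ell\geq1,
\]
starting from $g_0=p_0$. All codes are odd.

\medskip\noindent\emph{Passes.}
A \emph{pass} is a maximal segment of the run at one level. The states of our machine $M_A$ are partitioned into \emph{blocks}, and each pass is performed by one block. A block has a \emph{rate} $\alpha/\beta\in\{0/1,\,1/1,\,2/3,\,3/2\}$. Its state records the number $j$ of moves made so far, either modulo a multiple of $\beta$ or, when $\beta=1$, up to a threshold. By default it counts modulo $\beta$. We set $\alpha_q=\alpha$ if $j\equiv-1\pmod\beta$, and $\alpha_q=0$ otherwise. After $j$ moves from $(0,u,v)$ the entries are
\begin{equation}\label{eq:pass}
\bigl(\alpha\lfloor j/\beta\rfloor,\ u-j,\ v+j-\alpha\lfloor j/\beta\rfloor\bigr),\qquad 0\le j\le u .
\end{equation}
They are nonnegative for rates at most $1$, and for rate $3/2$ when $v\ge\lfloor u/2\rfloor$. The last state determines $\mu$ and the next block. The next pass starts from $(0,\,u+v+1-u',\,u')$, where $u'=\alpha\lfloor u/\beta\rfloor+\mu$.

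\medskip\noindent\emph{Rounds.}
A \emph{round} consists of two passes, the first with $\mu=0$. It leads from $(0,X,Y)$ to some $(0,X',Y')$ with $X'+Y'=X+Y+2$. We use four kinds.
\[
\begin{array}{l|c|c|c|l}
 &\text{first rate}&\text{second rate}&\text{second }\mu&(X',Y')\\\hline
\st{shift}_a&1&1&a+1&(X-a,\ Y+a+2)\\
\st{flip}&1&0&0&(X+Y+2,\ 0)\\
\st{scale}_\lambda&\lambda&1&1&(\lambda X,\ X+Y+2-\lambda X)\ \text{ if }\lambda X\in\Nat\\
\st{show}&1&3/2&3&(X-2n-1,\ 6n+3)\ \text{ if }Y=4n
\end{array}
\]
The marked states are those of the second pass of $\st{show}$.

\medskip\noindent\emph{Instructions.}
Every instruction leads from $(X,Y)=(g,0)$ to $(g',0)$ with $g'>g$. For odd $a<b$ with $a\mid g$, the loop $\st{mult}(a,b)$ repeats a \emph{period} of $(b-a)/2$ rounds. All rounds of a period but the last are $\st{shift}_0$. In the last round, the first pass counts up to $a+1$. If $X>a$, the round is completed as $\st{shift}_a$. If $X=a$, it is completed as $\st{flip}$ and the loop ends. After $i<g/a$ periods we have $(X,Y)=(g-ia,\,ib)$, so the loop ends at $(gb/a,\,0)$.

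An increment of $r_j$ is $\st{mult}(1,p_j)$ and a decrement is $\st{mult}(p_j,p_0)$. A test of $r_j$ is $\st{mult}(1,p_0)$, in which the very first pass counts modulo $p_j$. The later blocks remember whether $p_j\mid g$ and choose the next instruction accordingly.

For \textbf{print}, write $g=3^nw$, where $n=r_1\ge2$ and $w\geq 5$ is coprime to $6$.
\begin{enumerate}
\item Repeat $\st{scale}_{2/3}$, counting $X$ modulo $9$, and stop after the round that began with $9\nmid X$. This takes $n$ rounds and gives $X=2^nw$.
\item Repeat $\st{scale}_{3/2}$, counting $X$ modulo $4$, and stop after the round that began with $4\nmid X$. This takes $n$ rounds, which are legal because $3X/2\le g\le X+Y$. Now $(X,Y)=(g,4n)$, since each round has added $2$ to the sum.
\item Perform $\st{show}$. As $g\ge 2n+2$, this is legal and gives $(g-i,\,3i)$ with $i=2n+1<g$.
\item Enter the loop $\st{mult}(1,3)$. The current values are those it has after $i$ periods from $(g,0)$, so it ends at $(3g,0)$.
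\end{enumerate}
This defines a rotary machine $M_A$ that simulates the program. The marked pass in step~3 starts with $u=4n+1$, so we have the following.

\begin{lemma}\label{lem:lengths}
The maximal marked segments of the run of $M_A$ have exactly the lengths $4n+2$ with $n\in A$.\qed
\end{lemma}

\begin{proposition}\label{prop:machine}
$\Pro(M_A)\lett A$.
\end{proposition}
\begin{proof}
The reduction has finitely many facts about the run built in, which we name as they are needed. Fix $R$ and $k$. All counts below are capped at $k$. Put $J=3(R+6)+|Q|$ and take $S\ge R+2J+k|Q|$. The \emph{signature} of a pass from $(0,u,v)$ to $(e',0,v')$ consists of its last state and the numbers $\min(u,S)$, $\min(v,S)$, $\min(v',S)$.

\smallskip\noindent\emph{Step 1: the signature effectively determines how often each $R$-truncation occurs in the pass.}
The last state identifies the block. Each entry of~\eqref{eq:pass} is either constant or within $3$ of an affine function of $j$ whose slope has absolute value at least $1/3$.

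Suppose $u<S$. If $v<S$ or $v'<S$, the whole pass is known. Otherwise the third entry is at least $R$ throughout, and everything else is known.

Suppose $u\ge S$. The first $J$ truncations are determined by the block and $\min(v,S)$. The last $J$ are determined by the last state and $\min(v',S)$. In between, every nonconstant entry is at least $J/3-6\geq R$, because it is nonnegative at both ends of the pass. Constant entries are known up to $S$. The state is either saturated or cycles through the block, so each truncation that occurs in this middle part occurs at least $k$ times.

\smallskip
It remains to count the passes with each signature. Call a pass \emph{wide} if $u,v,v'\ge S$, and \emph{narrow} otherwise.

\smallskip\noindent\emph{Step 2: wide passes.}
Consider the passes with a given last state. If $\min(u,v,v')$ is unbounded on them, infinitely many are wide, whatever $S$ is. Otherwise none is wide once $S$ exceeds a constant. We build in these alternatives and constants, and take $S$ above the constants.

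\smallskip\noindent\emph{Step 3: narrow passes within one instruction.}
Assume the instruction starts from $g\ge g_1$, where $g_1$ is a sufficiently large number computable from $S$.

In $\st{mult}(a,b)$, a round has a narrow pass only if it starts with $Y<S$ or $X<S$. Such a round is among the first $S$ rounds, where $X\ge g-aS\ge S$, or in the last $S$ periods, where $Y\ge(g/a-S)b\ge S$. In the first case the values of $Y$ do not depend on $g$. In the second case $X$ takes the values $Sa,\dots,2a,a$. So the list of narrow signatures is computable from $S$, the instruction and, for a test of $r_j$, the residue of $g$ modulo $p_j$.

Now consider \textbf{print} with output $n$. A scaling round from $(X,Y)$ to $(X',Y')$ has passes with $(u,v,v')$ equal to $(X,Y,Y'-2)$ and $(Y'-1,X',X')$. During scaling we have $X\ge2^nw\ge\sqrt g$, and $Y\ge g/3$ except at the very beginning and the very end. So only the following passes can be narrow. An asterisk denotes a number that is at least $S$.
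\begin{itemize}
\item[$\star$] The first pass, with $(*,0,*)$. Its last state records $0$ modulo $9$.
\item[$\star$] The passes of the last scaling round, with $(*,*,4n-2)$ and $(4n-1,*,*)$. The last state of the former records $2$ modulo $4$.
\item[$\star$] The passes of $\st{show}$, with $(*,4n,4n)$ and $(4n+1,*,*)$. The last state of the latter records $1$ modulo $2$.
\item[$\star$] The passes of the rounds from $(g-i,3i)$, for $2n+1\le i<g$, in which $3i<S$ or $g-i<S$.
\end{itemize}
Hence the list of narrow signatures is computable from $S$, the instruction and $n$, and it is the same for all $n\ge S$.

\smallskip\noindent\emph{Step 4: summing over the run.}
We may assume that the program contains a single \textbf{print} instruction. Since $g$ increases, we can simulate all executions of instructions that start from $g<g_1$. Each instruction other than \textbf{print}, paired with a residue if it is a test, is executed either infinitely often or only for bounded $g$. We build in these alternatives and bounds, and take $g_1$ above the bounds. Outputs $n\ge S$ occur infinitely often, as $A$ is infinite. Finally, an output $n<S$ occurs with $g\ge g_1$ exactly once if $n\in A$ and $n$ was not output during the simulation, and never otherwise.

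The count of each signature is therefore a function of the answers to the queries ``$n\in A$?'' for $n<S$, and a table of this function can be computed in advance.
\end{proof}

\subsection{The classification and its consequences}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(1) is Proposition~\ref{prop:census}. For part~(2), let $N_A=N_{M_A}$. By Lemmas~\ref{lem:read} and~\ref{lem:lengths}, $n\in A$ iff $\varphi_{4n+2}\in\Th(N_A)$. Propositions~\ref{prop:census}, \ref{prop:profile} and~\ref{prop:machine} give
\[
\Th(N_A)\lett\Cen(N_A)\lett\Pro(M_A)\lett A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:fixed}\leavevmode
\begin{enumerate}
\item There is a net $N$ with four unbounded places on whose reachability graph both the two-variable fragment and the $\exists^*\forall$ fragment of $\FO(\to)$ are undecidable. Model checking $\FO(\to,=)$ on arbitrary nets many-one reduces to $\Th(N)$.
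\item There is a net whose theory is undecidable but does not compute the halting problem.
\end{enumerate}
\end{corollary}
\begin{proof}
For~(1), let $A$ be the halting set. By the uniformity in Proposition~\ref{prop:census}, an instance of model checking translates into a Boolean combination of queries to $A$, and hence into one sentence about $N_A$. For~(2), let $A$ be r.e., undecidable and Turing incomplete, as given by the Friedberg--Muchnik theorem~\cite{Rogers}.
\end{proof}

In~(1), neither the second variable nor the universal quantifier can be dropped, since the one-variable and existential fragments are decidable~\cite[Propositions~3.5 and~3.10]{DDMM}. Also, automatic structures have decidable theories~\cite{BG}, so the graph in~(1) has no automatic presentation. Corollary~3.4 of~\cite{DDMM} had excluded only an algorithm for finding such presentations.

\section{Theories of the Reachability Preorder}

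The relation $\reach$ is not local, and the upper bound of Section~3 fails for it as badly as it can.

\begin{theorem}\label{thm:order}
There is a net $N$ with three unbounded places and a semilinear reachability set such that both $(\Reach(N),\reach)$ and $(\Nat^P,\reach)$ have the following properties. For every $n\ge1$, the true $\Sigma_n$ sentences of $\FO(\reach)$ form a $\Sigma^0_n$-complete set. The whole theory is many-one equivalent to that of $(\Nat,+,\times)$.
\end{theorem}

In this section we write $\preceq$ for $\reach$, and a \emph{class} is a class of mutually reachable markings. We first build a VASS that carries addition and squaring, and whose preorder is too simple to contain certain finite posets. We then attach these posets to it, so that an existential formula can find them and use them as names.

\subsection{A core for arithmetic}
The \emph{core} is a $3$-VASS with ten states and the following transitions. Unspecified effects are zero, and a \emph{free} counter is one with loops of effect $+1$ and $-1$.
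\begin{itemize}
\item[$\star$] The initial state $\st{all}$ has three free counters and a transition to every other state.
\item[$\star$] The state $\st{tri}$ leads to $\st{pr}_1$, $\st{pr}_2$ and $\st{pr}_3$. In $\st{pr}_i$, the two counters other than the $i$th are free.
\item[$\star$] The state $\st{add}_0$ leads to $\st{add}$, which has loops $(1,0,1)$ and $(0,1,1)$ and leads to $\st{tri}$.
\item[$\star$] The state $\st{sq}_0$ leads to $\st{sq}$, which has loops $\pm(1,-1,1)$ and $(0,0,-1)$ and leads to $\st{tri}$ and to $\st{sq}'$. The state $\st{sq}'$ has loops $\pm(-1,1,1)$ and $(0,0,-1)$, and leads to $\st{sq}$ with effect $(0,1,1)$.
\end{itemize}
A \emph{comparison} is a relation of the form $\phi(n)\le\psi(n')$, for arbitrary maps $\phi,\psi:\Nat^3\to\Zed$.

\begin{lemma}\label{lem:core}
For any core states $p,p'$, the relation $p(n)\preceq p'(n')$ is a conjunction of at most four comparisons. Moreover,
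\[
\st{add}_0(0)\preceq\st{tri}(n)\iff n_3=n_1+n_2,\qquad
\st{sq}_0(0)\preceq\st{tri}(0,n_2,n_3)\iff n_3\le n_2^2 .
\]
\end{lemma}
\begin{proof}
Let $s=n_1+n_2$. Assign a stage $\sigma$ and a defect $\delta$ by
\[
(\sigma,\delta)=\begin{cases}(2s,\ s^2+n_1-n_3)&\text{in }\st{sq}_0,\ \st{sq},\ \st{tri},\\
(2s+1,\ s^2+n_1+2n_2-n_3)&\text{in }\st{sq}'.\end{cases}
\]
Let $p\in\{\st{sq}_0,\st{sq},\st{sq}'\}$ and $p'\in\{\st{sq},\st{sq}',\st{tri}\}$. We claim that $p(n)\preceq p'(n')$ iff $\sigma\le\sigma'$ and $\delta\le\delta'$.

The reversible loops preserve $\sigma$ and $\delta$, and the decrement adds $1$ to $\delta$. The transitions from $\st{sq}$ to $\st{sq}'$ and back add $1$ to $\sigma$, and add $2n_2$ and $2n_1$ respectively to $\delta$. So the condition is necessary. Conversely, to pass to the next stage without changing $\delta$, first empty $n_2$ (in $\st{sq}$) or $n_1$ (in $\st{sq}'$). This only raises $n_3$. At stage $\sigma'$, use a reversible loop to reach $(n_1',n_2')$. The third counter moves monotonically to $n_3'+\delta'-\delta\ge n_3'$, so this is legal, and decrements finish the path. This proves the claim, and with it the statement about squares.

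By the claim, every configuration in a state $\st{pr}_i$ is reachable from every configuration in $\st{sq}_0$, $\st{sq}$ or $\st{sq}'$: go through a triple with the right $i$th entry and with large stage and defect.

Let $p\in\{\st{add}_0,\st{add}\}$. For $p'\in\{\st{add},\st{tri}\}$ the relation is
\[
n_1\le n_1',\qquad n_2\le n_2',\qquad n_3-n_1-n_2=n_3'-n_1'-n_2',
\]
and for $p'=\st{pr}_i$ it is $n_i\le n_i'$. From $\st{tri}$ or $\st{pr}_i$ to $\st{pr}_i$ it is $n_i=n_i'$. For $p=p'\in\{\st{tri},\st{add}_0,\st{sq}_0\}$ it is $n=n'$, which is two comparisons by an injection of $\Nat^3$ into $\Zed$. For $p=\st{all}$ it is always true, and in the remaining cases it is always false.
\end{proof}

\subsection{Naming states by an existential formula}
\noindent\emph{Construction.}
A \emph{marker} is a pair $m=(p,w)$ of a core state and a vector $w\in\{0,1,2\}^3$. There are $270$ markers. Choose pairwise distinct numbers $k_m\ge700$. For each $m=(p,w)$, add states $\st{low}_{m,i}$ and $\st{high}_{m,i}$ for $1\le i\le k_m$, each with three free counters. Add transitions
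\begin{itemize}
\item[$\star$] from $\st{all}$ to every new state;
\item[$\star$] from $\st{low}_{m,i}$ to $\st{high}_{m,j}$ whenever $i\ne j$;
\item[$\star$] from $p$ to every $\st{high}_{m,j}$, with effect $-w$.
\end{itemize}
Each new state is one class. The states for $m$ form the \emph{crown} of $m$, which is the standard poset of dimension $k_m$ of Dushnik and Miller~\cite{DM}. The preorder on the core is unchanged. Every configuration is reachable from $\st{all}(0)$, so the reachability set is semilinear.

The net $N$ is this VASS with some further transitions. For every multiset $B$ of two control places and every place $\pi$, one transition replaces $B$ by $B+\pi$ and another replaces $B+\pi$ by $B$. They are never enabled at a reachable marking. Any two markings $M,M'$ with at least two control tokens are now mutually reachable through $M+M'$, and no transition leaves this set of markings. A marking with no control token enables nothing. Hence $(\Nat^P,\preceq)$ consists of $(\Reach(N),\preceq)$ together with \emph{isolated} classes, each incomparable with all other classes.

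Take variables $\vy_{m,i}$ and $\vz_{m,i}$ for $1\le i\le k_m$. Let $\chi$ be the quantifier-free formula stating, for all indices and all $m\neq m'$, that
\[
\vy_{m,i}\preceq\vz_{m,j}\text{ iff }i\ne j,\qquad
\vz_{m,j}\not\preceq\vy_{m,i},\qquad
\vz_{m,j}\not\preceq\vz_{m',j'} .
\]

\begin{lemma}\label{lem:pin}
In both structures $\chi$ is satisfiable. In every satisfying valuation and for every $m$, exactly one of $\vz_{m,1},\dots,\vz_{m,k_m}$ lies in each state $\st{high}_{m,j}$.
\end{lemma}
\begin{proof}
The crowns themselves satisfy $\chi$. Take any satisfying valuation, fix $m$, and write $y_i,z_i$ for the values of its variables.

No $y_i$ or $z_i$ is in an isolated class. No $y_i$ is in state $\st{all}$, since $y_i\not\preceq z_i$. High classes are maximal, so each $y_i$ is core or low. Only configurations in $\st{all}$ lie strictly below a low class, so each $z_i$ is core or high.

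At most $400$ indices $i$ have both $y_i$ and $z_i$ in the core. Otherwise, by Lemma~\ref{lem:core}, two indices $i\ne j$ have the same pair of states and violate the same comparison. Then
\[
\phi(y_i)>\psi(z_i)\ge\phi(y_j)>\psi(z_j)\ge\phi(y_i),
\]
which is impossible. At most $270$ indices have $y_i$ core and $z_i$ high. Indeed, a core configuration reaches all high states of a crown or none. If $z_i$ and $z_j$ were in the same crown for two such indices, then $y_i\preceq z_j$ would give $y_i\preceq z_i$.

So at least two of the $y_i$ are low. They have a common upper bound, hence lie in the same crown. Every $z_j$ is strictly above one of them, and is therefore a high configuration of that crown. The $z_j$ lie in distinct classes, so this crown has at least $k_m$ high states.

Now treat the markers by decreasing $k_m$. By induction, the high states of all larger crowns are occupied by the variables of their own markers. The last clause of $\chi$ forbids using them again. So the crown found for $m$ is its own.
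\end{proof}

\subsection{Interpreting arithmetic}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
Both structures are computable by Theorem~\ref{thm:reach}, which gives the upper bounds.

For the lower bounds, fix any valuation satisfying $\chi$ and use its values as parameters. For $m=(p,w)$ put
\[
\st{cov}_{p,w}(\vx)=\bigwedge_j\vx\preceq\vz_{m,j}.
\]
No low or high configuration is below all high states of a crown. So by Lemma~\ref{lem:pin}, this formula says that $\vx$ is a core configuration from which some $p(n)$ with $n\ge w$ is reachable.

Let $p$ be one of $\st{tri}$, $\st{pr}_i$, $\st{add}_0$, $\st{sq}_0$. It lies on no cycle through another state. Hence $\vx$ is in state $p$ iff $\st{cov}_{p,0}(\vx)$ holds and $\st{cov}_{p',0}(\vx)$ fails for every $p'\ne p$ with a transition to $p$. The states $\st{tri}$, $\st{add}_0$ and $\st{sq}_0$ also have no loops, so within them $\st{cov}_{p,w}$ tests whether the counters are at least $w$. Thus each of
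\[
\st{add}_0(0),\quad\st{sq}_0(0),\quad\st{tri}(0,0,0),\quad\st{tri}(1,1,1)
\]
has a quantifier-free definition.

Write $[a]_i$ for the class of configurations in $\st{pr}_i$ whose $i$th counter is $a$. Then $[a]_i\preceq[b]_i$ iff $a=b$, and $\st{tri}(n)\preceq[a]_i$ iff $n_i=a$. In particular, $[0]_i$ and $[1]_i$ are existentially definable. By Lemma~\ref{lem:core}, the following relations are existentially definable too:
\begin{itemize}
\item[$\star$] $a+b=c$: some configuration in $\st{tri}$ is below $[a]_1,[b]_2,[c]_3$ and above $\st{add}_0(0)$;
\item[$\star$] $c\le b^2$: some configuration in $\st{tri}$ is below $[0]_1,[b]_2,[c]_3$ and above $\st{sq}_0(0)$;
\item[$\star$] $c>b^2$: some configuration in $\st{tri}$ is below $[0]_1,[b]_2,[c]_3$ and not above $\st{sq}_0(0)$.
\end{itemize}
Represent the number $a$ by $[a]_3$. The relations $a+0=a$ and $0+a=a$ convert it to $[a]_1$ and $[a]_2$. We have $c=b^2$ iff $c\le b^2$ and $c+1>b^2$, and $c=ab$ iff $(a+b)^2=a^2+b^2+2c$. We have thus interpreted $(\Nat,0,1,+,\times)$, with quantifier-free domain and equality, and with existentially defined constants and operations.

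Given an arithmetic sentence, translate it, conjoin $\chi$, and quantify the parameters existentially. This reduces true arithmetic to both theories. By Theorem~\ref{thm:mrdp}, a $\Sigma^0_n$ set is defined by $n-1$ alternating blocks, the first existential, followed by an existential formula if $n$ is odd and by the negation of one if $n$ is even. Existential formulae of arithmetic can be taken positive, so they translate to existential formulae. The parameters join the outermost block. The translation is therefore a $\Sigma_n$ sentence.
\end{proof}

A formula is \emph{forward} if, in each atom $\vx\reach\vy$, the variable $\vx$ is quantified before $\vy$.

\begin{corollary}[Open problems 2--5 of \cite{DDMM}]\label{cor:open}
For one fixed net with three unbounded places and a semilinear reachability set, the existential fragment and the forward fragment of $\FO(\reach)$ are undecidable, both on reachable markings and on all markings.
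\end{corollary}
\begin{proof}
The existential fragment is the case $n=1$. Any sentence becomes forward when each atom $\vx\preceq\vy$ is replaced by $\forall\vz\,(\vy\preceq\vz\Rightarrow\vx\preceq\vz)$ with $\vz$ fresh. The two formulae are equivalent in every preorder.
\end{proof}

An existential sentence amounts to a finite disjunction of statements that a given finite poset embeds into the poset of classes. So this embedding problem is undecidable for our net. Finally, known results show that three unbounded places are needed for undecidability on reachable markings.

\begin{proposition}\label{prop:two}
For nets with at most two unbounded places, model checking $\FO(\to,\reach,=)$ on $\Reach(N)$ is decidable.
\end{proposition}
\begin{proof}
Compute the bounded places and their bounds~\cite{KM}, and store their contents in a control state. Splitting each transition into a subtraction and an addition gives a $2$-VASS. By Theorem~\ref{thm:reach}, the set $\Reach(N)$ and the restriction of $\reach$ to it are effectively Presburger-definable. So is $\to$, and every sentence translates into Presburger arithmetic.
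\end{proof}

\section{Concluding Remarks}
Table~\ref{tab:summary} shows what one fixed net can attain on its reachable markings. In each undecidable entry the matching upper bound holds for all nets.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
Unbounded places&at most 2&3&4 or more\\
&(Prop.~\ref{prop:two})&(Thm.~\ref{thm:order})&(Thms.~\ref{thm:main} and \ref{thm:order})\\\hline
$\FO(\to)$&decidable&open&every r.e.\ truth-table degree\\
existential $\FO(\reach)$&decidable&$\Sigma^0_1$-complete&$\Sigma^0_1$-complete\\
$\Sigma_n$ fragment of $\FO(\reach)$&decidable&$\Sigma^0_n$-complete&$\Sigma^0_n$-complete\\
$\FO(\reach)$&decidable&true arithmetic&true arithmetic
\end{tabular}
\caption{Theories of a single net.}\label{tab:summary}
\end{table}

\begin{openproblem}
Is $\Th(N)$ decidable for every net with three unbounded places?
\end{openproblem}

Our construction does not reach this case, because it spends three counters on the rotary machine and a fourth on the potential. A positive answer may need number theory. Three counters can weakly compute the iterates of $x\mapsto\lfloor3x/2\rfloor$ together with the number of iterations, and balls can detect near coincidences between such sequences.

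\end{document}
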